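\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{THEalpha}{Theorem}
\renewcommand{\theTHEalpha}{\Alph{THEalpha}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Res}{\mathrm{Res}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title[Simultaneous linearization without small divisors]{Simultaneous linearization of commuting nearly integrable diffeomorphisms of the cylinder without small divisors}
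\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF$ and $\cK$ be commuting smooth diffeomorphisms of $\TT\times\RR$, close to an integrable twist map and to the translation $T_\alpha(x,y)=(x+\alpha,y)$ respectively. Chen, Damjanovi\'c and Petkovi\'c proved that they are simultaneously $C^\infty$-linearizable if $\cF$ has the intersection property and $\cK$ is Lipschitz semi-conjugate to a Diophantine rotation $R_\alpha$. We give a short proof in which a single scalar function is iterated and no small divisors occur. It applies to every irrational $\alpha$ and to continuous semi-conjugacies, with a smallness condition independent of both.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the smooth linearization of a commuting pair of nearly integrable maps of the cylinder $\TT\times\RR$, where $\TT=\RR/\ZZ$. Fix a smooth diffeomorphism $\omega$ of $\RR$. The unperturbed maps are
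\[
\cF_0(x,y)=(x+\omega(y),y),\qquad T_\alpha(x,y)=(x+\alpha,y),
\]
and we consider $C^\infty$ diffeomorphisms
\begin{equation}\label{maps}
\cF=\cF_0+f,\qquad \cK=T_\alpha+k,\qquad f,k\in C^\infty(\TT\times\RR,\RR^2).
\end{equation}
A small perturbation of either map usually destroys its foliation by invariant circles. The question is whether the relation $\cF\circ\cK=\cK\circ\cF$ prevents this.

For commuting circle diffeomorphisms, local linearization under a simultaneous Diophantine condition is due to Moser \cite{Mo90}, and the global statement to Fayad and Khanin \cite{FK}. KAM schemes for abelian actions on tori were developed in \cite{DK} in the partially hyperbolic case and in \cite{DFS} in the parabolic case. For the pair \eqref{maps} with $\alpha$ Diophantine, a positive answer was given by Chen, Damjanovi\'c and Petkovi\'c \cite{CDP}, under the two conditions recalled below. Their argument, the only one we know of, follows Moser's. It solves the cohomological equation over $T_\alpha$, and uses commutativity to show that the solution nearly solves the equation over $\cF_0$.

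We solve the equation over the twist map instead. This turns out to make the map $\cK$ disappear from the estimates.

\subsection{Statement of results}

\begin{defn}
The map $\cF$ has the \emph{intersection property} if each smooth graph $\{y=\psi(x)\}$, $\psi:\TT\to\RR$, with $|\psi'|\leq\kappa$ meets its image under $\cF$.
\end{defn}

The number $\kappa>0$ is arbitrary but fixed, like $\omega$. It specifies what is meant in \cite{CDP} by circles that are $C^1$-close to horizontal ones. Exact symplectic maps have the property for every $\kappa$.

\begin{defn}
The map $\cK$ is \emph{semi-conjugate} to $R_\alpha:x\mapsto x+\alpha$ if $W\circ\cK=R_\alpha\circ W$ for some $W(x,y)=x+v(x,y)$ mod $1$ with $v:\TT\times\RR\to\RR$ continuous.
\end{defn}

For an interval $E$ we write $E_t=\{y:\mathrm{dist}(y,E)<t\}$.

\begin{THEalpha}\label{main}
For each bounded open interval $\cI$ and each $\delta>0$ there is $\vep_0=\vep_0(\cI,\delta)>0$ with the following property. Let $\alpha$ be irrational, and let $\cF,\cK$ be commuting diffeomorphisms as in \eqref{maps}. Assume that $\cF$ has the intersection property, that $\cK$ is semi-conjugate to $R_\alpha$, and that
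\[
\|f\|_{C^{25}(\TT\times\cI_\delta)}<\vep_0,\qquad \|k\|_{C^{1}(\TT\times\cI_\delta)}<\vep_0 .
\]
Then there is a $C^\infty$ diffeomorphism $H$ of $\TT\times\cI$ onto its image with
\[
H^{-1}\circ\cF\circ H=\cF_0,\qquad H^{-1}\circ\cK\circ H=T_\alpha .
\]
\end{THEalpha}

\begin{Rem}
This contains the main theorem of \cite{CDP}. There $\alpha$ is Diophantine with exponent $\tau$, the function $v$ is Lipschitz, and both $f$ and $k$ are small in $C^\mu$, where the proof takes $\mu=15([\tau]+3)$. Our $\vep_0$ depends neither on $\alpha$ nor on $W$.
\end{Rem}

\begin{Rem}
No rational $\alpha=p/q$ can be allowed. Take $\omega(y)=y$ and $0\in\cI$. As noted in \cite[Section 2]{CDP}, the exact symplectic map $(x+y+t\sin2\pi qx,\ y+t\sin 2\pi qx)$ commutes with $T_{p/q}$. For $t\neq0$ its fixed points are isolated, so it is not linearizable on $\TT\times\cI$.
\end{Rem}

\subsection{Remarks on the method}
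The proof rests on three observations.

$\bullet$ If the displacement $x\circ\cF-x$ is taken as the second coordinate, then $\cF$ becomes $(x+y,\,y+g(x,y))$. Thus there is one error function $g$, and a change of coordinates is determined by one function, the new angle.

$\bullet$ In Fourier coefficients the linearized equation reads
\[
(e^{2\pi iny}-1)^2\,\widehat u_n(y)=-\widehat g_n(y).
\]
If $\widehat g_n$ has double zeros at the points $p/n$, this is an ordinary division of smooth functions. It costs two derivatives and involves no arithmetic.

$\bullet$ The double zeros are present, up to a quadratic error. Indeed, the intersection property gives one periodic point of rotation number $p/n$. The map $\cK$ permutes such points, so by Denjoy's theorem they fill a circle. Summing along the orbits on this circle gives the claim.

A Newton iteration with smoothing remains, but it no longer needs the small divisor lemma, the commutator estimates, the separate arguments for four averages, or the control of Lipschitz constants used in \cite{CDP}. Nor does it compose infinitely many conjugacies: the corrections to the angle are simply added. The only results we quote are the Poincar\'e--Denjoy theory of circle maps and the usual inequalities for $C^r$ norms.

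Several ingredients are borrowed. The scalar second order equation is in the spirit of Levi and Moser \cite{LM}. The curve used to find a periodic point comes from the classical perturbative proof of the Poincar\'e--Birkhoff theorem \cite{AA}. That circles of periodic points force resonant Fourier coefficients to be small goes back to Poincar\'e, and is central in \cite{ADK} and \cite{AMS}. Solving a cohomological equation tamely, up to obstructions that are then shown to be quadratic, is the strategy of \cite{DK,DFS}. The iteration is of the standard type \cite{Mo66}, also used in \cite{CDP}.

\subsection{Structure of this paper}
Section \ref{sec_prelim} lists the quoted facts, and Section \ref{sec_red} introduces the coordinates. The circles of periodic points are constructed in Section \ref{sec_per}, and the linearized equation is solved in Section \ref{sec_lin}. Sections \ref{sec_ind} and \ref{sec_kam} contain the inductive step and the proof of Theorem \ref{main}.

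\section{Preliminaries}\label{sec_prelim}

Maps of the cylinder are identified with the lifts to $\RR^2$ given by their formulas. We put
\[
\mu=25,\qquad U(x,y)=(x+y,y),\qquad e(t)=e^{2\pi it},\qquad \Delta_Fu=u\circ F-u,
\]
and $\widehat\varphi_n(y)=\int_\TT\varphi(x,y)e(-nx)\,dx$. The norm $\|\varphi\|_r$ is the supremum of all partial derivatives of order at most $r$, over the whole domain of $\varphi$ unless a subset is indicated. The space $C_b^\infty$ consists of the functions on $\TT\times\RR$ for which all these norms are finite.

The following inequalities for functions in $C_b^\infty$ are standard; see \cite[Part II, Section 2]{Ha} or \cite[Appendix A]{Ho}.

\emph{Interpolation.} On $\TT\times E$, where $E$ is an interval of length at least $d>0$,
\begin{equation}\label{interp}
\|\varphi\|_s\leq C_{r,d}\,\|\varphi\|_0^{1-s/r}\|\varphi\|_r^{s/r},\qquad 0\leq s\leq r .
\end{equation}

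\emph{Composition and inversion.} If $L\in\{\id,U\}$ and $\|\varphi\|_1,\|\psi\|_1\leq B$, then
\begin{equation}\label{comp}
\|\varphi\circ(L+\psi)\|_r\leq C_{r,B}\,(1+\|\varphi\|_r+\|\psi\|_r).
\end{equation}
If $\|\psi\|_1\leq1/4$, then $\id+\psi$ is a diffeomorphism and
\begin{equation}\label{inv}
\|(\id+\psi)^{-1}-\id\|_r\leq C_r\,(1+\|\psi\|_r).
\end{equation}

\emph{Smoothing.} There are convolution operators $S_N$, $N\geq1$, such that
\begin{equation}\label{smooth}
\|S_N\varphi\|_{r+s}\leq C_{r,s}N^s\|\varphi\|_r,\qquad \|\varphi-S_N\varphi\|_0\leq C_rN^{-r}\|\varphi\|_r .
\end{equation}

Finally, let $h$ be an orientation preserving $C^2$ diffeomorphism of $\TT$. If its rotation number is rational, every forward orbit accumulates on a periodic orbit (Poincar\'e). Otherwise every forward orbit is dense (Denjoy). See \cite[Chapters 11 and 12]{KH}. This gives the following.

\begin{Lem}\label{denjoy}
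If a nonempty closed set $Z$ satisfies $h(Z)\subset Z$ and contains no periodic point, then $Z=\TT$ and every forward orbit of $h$ is dense.
\end{Lem}

\section{Initial reduction}\label{sec_red}

From now on $\cF$ and $\cK$ are as in Theorem \ref{main}. Constants denoted by $C$, $C_r$ or $O(\cdot)$ depend only on $\omega,\kappa,\cI,\delta$ and the order $r$ of differentiation.

Put $J=\omega(\cI)$, and fix $0<d\leq1/10$ with $\overline{J_{7d}}\subset\omega(\cI_\delta)$. Fix $\zeta\in C_c^\infty(\cI_\delta)$ equal to $1$ on $\omega^{-1}(J_{7d})$. With $f=(f_1,f_2)$, define
\[
\cF'=\cF_0+\zeta(y)f,\qquad \Theta(x,y)=\big(x,\ \omega(y)+\zeta(y)f_1(x,y)\big),\qquad\Theta_0(x,y)=(x,\omega(y)).
\]
For small $\vep_0$, both $\cF'$ and $\Theta$ are diffeomorphisms of the cylinder. The second component of $\Theta$ is $x\circ\cF'-x$, so
\[
\FF:=\Theta\circ\cF'\circ\Theta^{-1}=(x+y,\ y+\bg(x,y)).
\]
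Here $\bg$ has compact support and $\|\bg\|_\mu\leq C\vep_0$.

We only use changes of coordinates that preserve this form. Let $c\in(0,1]$ be a small constant, and call $w\in C_b^\infty$ \emph{admissible} if $\|w\|_1\leq c$. Such a function determines
\[
\Psi=(x+w,\ y+\Delta_\FF w),\qquad \Lambda=\Psi\circ\Theta,\qquad F=\Psi\circ\FF\circ\Psi^{-1},\qquad K=\Lambda\circ\cK\circ\Lambda^{-1}.
\]
Since $\|\Psi-\id\|_1=O(c)$, all four maps are diffeomorphisms of the cylinder. The second component of $\Psi$ is $\Delta_\FF$ of the first, and hence
\begin{equation}\label{defg}
F(x,y)=(x+y,\ y+g(x,y)),\qquad g\circ\Psi=\bg+\Delta_\FF^2w .
\end{equation}
Our aim is to find $w$ for which $g$ vanishes on $\TT\times J_d$. Set $M_r(w)=1+\|w\|_r+\|\bg\|_r$. By \eqref{comp} and \eqref{inv},
\begin{equation}\label{tame}
\|\Psi-\id\|_r+\|g\|_r\leq C_rM_r(w).
\end{equation}

\begin{Lem}\label{props}
One can fix $c$ so that, for small $\vep_0$ and every admissible $w$, the following hold, with $\Sigma=\TT\times J_{5d}$.
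\begin{enumerate}
\item[(a)] $\|g\|_0\leq d$ and $\|K-T_\alpha\|_{C^1(\Sigma)}\leq d$.
\item[(b)] $F=\Lambda\circ\cF\circ\Lambda^{-1}$ on $\TT\times J_{6d}$, and the lifts of $F$ and $K$ commute on $\Sigma$.
\item[(c)] Every smooth graph in $\Sigma$ of slope at most $c$ meets its image under $F$.
\item[(d)] $K$ has no periodic point.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $\vep_0\leq c$. Then $\Lambda\circ\Theta_0^{-1}$ is $O(c)$-close to the identity in $C^1$, and $\Theta_0\circ\cK\circ\Theta_0^{-1}$ is $O(c)$-close to $T_\alpha$ in $C^1(\TT\times J_{7d})$. Together with \eqref{defg} this gives (a).

We also have $\zeta=1$ on $\Lambda^{-1}(\TT\times J_{6d})$, which gives the first part of (b). The lifts of $\cF\circ\cK$ and $\cK\circ\cF$ differ by a constant integer vector. It is $O(\vep_0)$, as one sees on $\TT\times\cI$, and hence zero. Since $K(\Sigma)\subset\TT\times J_{6d}$, the second part of (b) follows.

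The map $\Lambda^{-1}$ sends a graph as in (c) to a graph of slope $O(c)\leq\kappa$, which proves (c). Finally, (d) holds because $R_\alpha$ has no periodic point.
\end{proof}

\section{Periodic circles and the commutativity}\label{sec_per}

In this section $w$ is admissible, $0<m\leq d$, $\vep>0$, and $\rho=p/q$ for integers $p$ and $q\geq1$, not necessarily coprime. We assume
\begin{equation}\label{hyp}
\|g\|_{C^2(\TT\times J_{d+4m})}\leq\vep,\qquad \rho\in J_{d+3m},\qquad 16q^2\vep\leq cm .
\end{equation}
For a point $z$ we write $z_i=F^i(z)=(x_i,y_i)$. Let $P$ be the set of points with $F^q(z)=z+(p,0)$. It is closed and $F$-invariant.

\begin{Lem}\label{circle}
The set $P$ is the graph of a smooth function $\gamma:\TT\to\RR$ with $|\gamma-\rho|\leq q\vep$, and $\det DF^q$ is constant on $P$.
\end{Lem}

\begin{proof}
\emph{Step 1: a candidate graph.} On the strip $S=\{|y-\rho|<m/2\}$ consider
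\[
A(z)=x_q-x_0=y_0+\dots+y_{q-1}.
\]
An orbit starting in $S$ stays in $\TT\times J_{d+4m}$ for $q$ steps, since its height changes by at most $\vep$ per step. In particular $|A-qy|<q^2\vep$.

Let $(\xi_i,\eta_i)=DF^i(z)(\xi_0,\eta_0)$ and $\nu_i=|\xi_i|+q|\eta_i|$. Then $\xi_{i+1}=\xi_i+\eta_i$ and $|\eta_{i+1}-\eta_i|\leq\vep\nu_i$. Hence $\nu_{i+1}\leq(1+2/q)\nu_i$, so $\nu_i\leq8\nu_0$ and $|\eta_i-\eta_0|\leq8q\vep\nu_0$ for $i\leq q$. Summing over $i<q$ gives
\[
|\partial_xA|\leq8q^2\vep,\qquad |\partial_yA-q|\leq8q^3\vep\leq q/2 .
\]
Therefore $\Gamma=\{z\in S:A(z)=p\}$ is the graph of a smooth function $\gamma$, with $|\gamma-\rho|\leq q\vep$ and $|\gamma'|\leq16q\vep\leq c$.

\emph{Step 2: $P$ is a nonempty subset of $\Gamma$.} By Lemma \ref{props}(c) there is $z\in\Gamma$ with $F(z)\in\Gamma$. For this point $x_q-x_0=p$ and $y_q-y_0=A(Fz)-A(z)=0$. Thus $z\in P$.

Now let $z$ be any point of $P$. The heights $y_i$ are $q$-periodic with mean $\rho$, and consecutive ones differ by at most $\|g\|_0\leq d$. So one of them lies in $J_{d+3m}$: otherwise they would all lie on the same side of this interval, which contains their mean. Following the orbit for $q$ steps from there, we see that any two heights differ by at most $q\vep$. Hence $|y_i-\rho|\leq q\vep$ for all $i$. So $z\in S$ and $A(z)=p$, that is, $z\in\Gamma$.

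\emph{Step 3: $P=\Gamma$.} The orbits in $P$ lie in $\Sigma$. By Lemma \ref{props}(b), $F^q\circ K=K\circ F^q$ near $P$, and so $K(P)\subset P$. Let $h(x)$ be the first component of $K(x,\gamma(x))$. By Lemma \ref{props}(a) we have $h'\geq1-2d>0$, so $h$ is a smooth diffeomorphism of $\TT$. The projection $Z$ of $P$ to $\TT$ is closed and nonempty, and the projection conjugates $K|_P$ to $h|_Z$. Since $K$ has no periodic point, Lemma \ref{denjoy} shows that $P=\Gamma$ and that $K$ has a dense orbit in $\Gamma$.

Finally, differentiating $F^q\circ K=K\circ F^q$ at $z\in P$ gives
\[
DF^q(Kz)\,DK(z)=DK(z)\,DF^q(z).
\]
Thus $\det DF^q$ is $K$-invariant on $\Gamma$, hence constant.
\end{proof}

\begin{Lem}\label{resonant}
For $n=\pm q$ we have $|\widehat g_0(\rho)|+|\widehat g_n(\rho)|+q^{-1}|\widehat g_n{}'(\rho)|\leq Cq^2\vep^2$.
\end{Lem}

\begin{proof}
We have $\det DF=1+b$ with $b=\partial_yg-\partial_xg$. By Lemma \ref{circle}, the orbit of $(x,\gamma(x))$ satisfies
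\[
\sum_{i<q}g(z_i)=y_q-y_0=0,\qquad \sum_{i<q}\log(1+b(z_i))=\mathrm{const},
\]
where the constant does not depend on $x$. Moreover $z_i=(x+i\rho,\rho)+O(q^2\vep)$, and $g$ and $b$ are $O(\vep)$ in $C^1(\TT\times J_{d+4m})$. Hence, uniformly in $x$,
\[
\frac1q\sum_{i<q}g(x+i\rho,\rho)=O(q^2\vep^2),\qquad \frac1q\sum_{i<q}b(x+i\rho,\rho)=\mathrm{const}+O(q^2\vep^2).
\]
Averaging over the shifts $i\rho$ does not change the Fourier coefficients of index $0$ and $\pm q$. So $\widehat g_0(\rho)$, $\widehat g_n(\rho)$ and $\widehat b_n(\rho)=\widehat g_n{}'(\rho)-2\pi in\,\widehat g_n(\rho)$ are all $O(q^2\vep^2)$.
\end{proof}

\section{The linearized conjugacy equation}\label{sec_lin}

For $\varphi\in C_c^\infty(\TT\times\RR)$ and $N\geq1$, define
\[
\Res_N(\varphi)=\sup_{1\leq|n|\leq N,\ p\in\ZZ}\Big(|\widehat\varphi_0(p/n)|+|\widehat\varphi_n(p/n)|+|n|^{-1}|\widehat\varphi_n{}'(p/n)|\Big).
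\]

\begin{Lem}\label{linear}
There is $u\in C_b^\infty$ with $\|u\|_1\leq CN\|\varphi\|_2$, with $\|u\|_r\leq C_rN^2\|\varphi\|_r$ for all $r\geq2$, and with
\[
\|\varphi-\Delta_U^2u\|_0\leq C\big(N\,\Res_N(\varphi)+N^{2-\mu}\|\varphi\|_\mu\big).
\]
\end{Lem}

\begin{proof}
Fix $\theta\in C_c^\infty(-\frac12,\frac12)$ with $0\leq\theta\leq1$ and $\theta=1$ near $0$. For a smooth function $a$ on $\RR$ put
\[
Ra(t)=\sum_{p\in\ZZ}\theta(t-p)\big(a(p)+a'(p)(t-p)\big),\qquad Qa(t)=\frac{a(t)-Ra(t)}{(e(t)-1)^2}.
\]
The numerator of $Qa$ vanishes to second order at every integer. So Taylor's formula with integral remainder shows that $Qa$ is smooth and $\|Qa\|_r\leq C_r\|a\|_{r+2}$.

For $n\neq0$ let $a_n(t)=\widehat\varphi_n(t/n)$. Each derivative in $t$ brings a factor $1/n$, as does each integration by parts in $x$. Hence $\|a_n\|_r\leq|n|^{-r}\|\varphi\|_r$. Define
\[
u_*(x,y)=\sum_{n\neq0}(Qa_n)(ny)\,e(nx).
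\]
The $n$-th term has $C^r$ norm at most $C_r|n|^r\|a_n\|_{r+2}\leq C_rn^{-2}\|\varphi\|_{r+2}$. Therefore $\|u_*\|_r\leq C_r\|\varphi\|_{r+2}$. Since $\Delta_U$ multiplies the $n$-th Fourier coefficient by $e(ny)-1$,
\[
\varphi-\Delta_U^2u_*=\widehat\varphi_0(y)+\sum_{n\neq0}(Ra_n)(ny)\,e(nx).
\]
We have $\|Ra_n\|_0\leq\Res_N(\varphi)$ for $|n|\leq N$, and $\|Ra_n\|_0\leq2\|a_n\|_1\leq2|n|^{-\mu}\|\varphi\|_\mu$ for all $n$. The function $\widehat\varphi_0$ is bounded by $\Res_N(\varphi)$ on the grid $[N]^{-1}\ZZ$. Lagrange interpolation at $\mu$ consecutive grid points thus gives
\[
\|\widehat\varphi_0\|_0\leq C\big(\Res_N(\varphi)+N^{-\mu}\|\varphi\|_\mu\big).
\]
So $u_*$ satisfies the last inequality of the lemma. Let $u$ be the real part of $S_Nu_*$. By \eqref{smooth}, smoothing adds an error of at most $4\|u_*-S_Nu_*\|_0\leq CN^{2-\mu}\|\varphi\|_\mu$. The bounds on $\|u\|_1$ and $\|u\|_r$ also follow from \eqref{smooth}.
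\end{proof}

\section{Inductive lemma and the error estimates}\label{sec_ind}

\begin{Pro}\label{step}
There is a constant $c_1>0$ with the following property. Let $w$ be admissible, $0<m\leq d$, $N\geq1$ and $\vep>0$, and assume
\[
\|g\|_{C^2(\TT\times J_{d+4m})}\leq\vep,\qquad N^2\vep\leq c_1m^3 .
\]
Then there is $\widetilde w\in C_b^\infty$ such that
\begin{equation}\label{step1}
\|\widetilde w-w\|_1\leq Cm^{-2}N\vep,\qquad M_r(\widetilde w)\leq C_rm^{-r}N^2M_r(w)\quad(r\geq2).
\end{equation}
If $\widetilde w$ is admissible, then its error function $\widetilde g$ satisfies
\begin{equation}\label{step2}
\|\widetilde g\|_{C^0(\TT\times J_{d+m})}\leq Cm^{-\mu}\big(N^3\vep^2+N^{2-\mu}M_\mu(w)\big).
\end{equation}
\end{Pro}

\begin{proof}
Choose $\chi\in C_c^\infty(J_{d+3m})$ with $\chi=1$ on $J_{d+2m}$ and $\|\chi\|_r\leq C_rm^{-r}$. Put $\varphi=-\chi(y)g$. If $c_1\leq c/16$, then \eqref{hyp} holds for each $p/q$ in the support of $\chi$ with $q\leq N$. By Lemma \ref{resonant} and \eqref{tame},
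\[
\Res_N(\varphi)\leq Cm^{-1}N^2\vep^2,\qquad \|\varphi\|_2\leq Cm^{-2}\vep,\qquad \|\varphi\|_r\leq C_rm^{-r}M_r(w).
\]
Let $u$ be given by Lemma \ref{linear}, and set
\[
\widetilde w=w+u\circ\Psi .
\]
For small $c_1$ we have $\|u\|_1\leq Cm^{-2}N\vep\leq m/2$. So \eqref{step1} follows from the bounds on $u$, \eqref{comp} and \eqref{tame}.

Let $\widetilde\Psi$ correspond to $\widetilde w$. Since \eqref{defg} is affine in $w$,
\[
\widetilde g\circ\widetilde\Psi=(g+\Delta_F^2u)\circ\Psi .
\]
The second components of $\widetilde\Psi$ and $\Psi$ differ by at most $2\|u\|_0\leq m$. It therefore suffices to bound $g+\Delta_F^2u$ on $\TT\times J_{d+2m}$. On this strip $g=-\varphi$, and both $F-U$ and $F^2-U^2$ are $O(\vep)$. Hence
\[
|g+\Delta_F^2u|\leq\|\varphi-\Delta_U^2u\|_0+C\vep\|u\|_1
\]
there, and Lemma \ref{linear} gives \eqref{step2}.
\end{proof}

\section{The KAM iterative scheme}\label{sec_kam}

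\begin{proof}[Proof of Theorem \ref{main}]
Put $m_j=4^{-j}d$ and $N_j=N_0^{(3/2)^j}$, with $N_0$ large. We construct admissible functions $w_j$, with error functions $g_j$, such that
\begin{equation}\label{induc}
\|w_j\|_1\leq(1-2^{-j})c,\qquad M_\mu(w_j)\leq N_j^5,\qquad \|g_j\|_{C^2(\TT\times J_{d+4m_j})}\leq N_j^{-10}.
\end{equation}
Once $N_0$ is fixed, this holds for $w_0=0$ provided $\vep_0$ is small.

\emph{The induction.} Write $a\lesssim b$ for $a\leq C^{j+1}b$. This notation absorbs fixed powers of $1/m_j$. For a given $C$, taking $N_0$ large ensures that $C^{j+1}\leq N_j^{1/25}$ for all $j\geq0$.

Assuming \eqref{induc}, we may thus apply Proposition \ref{step} with $m=m_j$, $N=N_j$ and $\vep=N_j^{-10}$. Let $w_{j+1}=\widetilde w$. By \eqref{step1},
\[
\|w_{j+1}-w_j\|_1\lesssim N_j^{-9},\qquad M_\mu(w_{j+1})\lesssim N_j^7 .
\]
As $N_{j+1}^5=N_j^{15/2}$, the first two inequalities of \eqref{induc} hold for $j+1$. Since $m_j=4m_{j+1}$, estimate \eqref{step2} gives
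\[
|g_{j+1}|\lesssim N_j^{-17}+N_j^{-18}\qquad\text{on }\TT\times J_{d+4m_{j+1}} .
\]
By \eqref{interp} and \eqref{tame}, the $C^2$ norm of $g_{j+1}$ on this strip is
\[
\lesssim (N_j^{-17})^{23/25}(N_j^{7})^{2/25}=N_j^{-2/25}\,N_{j+1}^{-10}.
\]
This closes the induction.

\emph{Smooth convergence.} Fix $r\geq2$. By \eqref{step1},
\[
M_r(w_{j+1})\leq C_rm_j^{-r}N_j^2M_r(w_j)\leq N_j^{5/2}M_r(w_j)
\]
for all large $j$. Thus $M_r(w_j)/N_j^5$ is eventually nonincreasing, hence bounded. It follows that $N_j^{-15/2}\|w_{j+1}-w_j\|_r$ is bounded, while $\|w_{j+1}-w_j\|_0\leq N_j^{-8}$. Taking $r=2s$ in \eqref{interp}, we see that $N_j^{1/4}\|w_{j+1}-w_j\|_s$ is bounded for each $s\geq1$. So $w_j$ converges in every $C^s$ norm to an admissible function $w$.

Let $\Psi,\Lambda,F,K,g$ correspond to this $w$. Passing to the limit in \eqref{defg} and \eqref{induc} gives $g=0$ on $\TT\times J_d$. Thus $F=U$ on this strip.

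\emph{The second map.} Write $K=(x+a_1,\ y+a_2)$. By Lemma \ref{props}, $K$ maps $\TT\times J$ into $\TT\times J_d$, and $K\circ U^n=U^n\circ K$ on $\TT\times J$. The first component of this identity is
\[
na_2=a_1\circ U^n-a_1,\qquad n\geq1 .
\]
Since $a_1$ is bounded on $\TT\times J$, we get $a_2=0$ and $a_1(x+y,y)=a_1(x,y)$ there. So $a_1$ is independent of $x$ for irrational $y$, and by continuity for all $y\in J$.

Write $W\circ\Lambda^{-1}=x+\bar v(x,y)$. The semi-conjugacy equation becomes
\[
a_1(y)+\bar v(x+a_1(y),y)-\bar v(x,y)\in\alpha+\ZZ .
\]
The left side is continuous in $x$, hence constant. Integrating over $x$ gives $a_1(y)\in\alpha+\ZZ$, so $K=T_\alpha$ on $\TT\times J$.

The map $\Theta_0$ sends $\TT\times\cI$ onto $\TT\times J$, conjugates $\cF_0$ to $U$, and commutes with $T_\alpha$. By Lemma \ref{props}(b), the restriction of $H=\Lambda^{-1}\circ\Theta_0$ to $\TT\times\cI$ is the required conjugacy.
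\end{proof}

\begin{Rem}
Before the last computation, the semi-conjugacy served only to exclude periodic points of $\cK$. If one assumes just that $\cK$ has no periodic point, then $a_1(y)$ is continuous and always irrational, hence constant. Theorem \ref{main} then holds with $T_\alpha$ replaced in the conclusion by some irrational translation $T_\beta$.
\end{Rem}

\end{document}
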